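\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\bmo}{BMO}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exponential summability of polyhedral sums]{BMO-estimation and Almost Everywhere Exponential Summability of Polyhedral and Rectangular Partial Sums of Multiple Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a BMO estimate and almost everywhere exponential summability for the Fourier sums of a function in $L\log^{d-1}L(\T^d)$ over the dilates of an arbitrary convex polytope. For cubes this class is optimal. For families of polytopes with $r$ parameters, the strong means of growth $\exp(t^{1/r})$ converge. For rectangular sums on $\T^2$ this is the growth conjectured by Goginava and Karagulyan. We also show that, contrary to their conjecture, it is not optimal: $\exp(t^\alpha)$ is admissible for every $\alpha<2/3$. For quadratic sums no $\alpha>2$ is admissible.
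\end{abstract}

\maketitle

\section{Introduction}

Let $\T=\R/2\pi\Z$, and give $\T^d$ the Lebesgue measure of total mass one. For $f\in L^1(\T^d)$ and a bounded set $P\subset\R^d$ put
\[
S_Pf(x)=\sum_{k\in P\cap\Z^d}\widehat f(k)e^{ik\cdot x}.
\]
We write $S_nf$ if $P=[-n,n]^d$, and $S_{mn}f$ if $P=[-m,m]\times[-n,n]$. The class $L\log^\beta L$ consists of the functions with $\int|f|\log^\beta(e+|f|)<\infty$. For an integer $j\ge0$, the Luxemburg norm of $L\log^jL$ is denoted by $\|f\|_{(j)}$; it does not exceed $1+\int|f|\log^j(e+|f|)$. A continuous nondecreasing function $\Phi$ on $[0,\infty)$ with $\Phi(0)=0$ is said to be \emph{of order $\alpha$} if $\Phi(t)\le\exp(At^\alpha)$ for some $A$ and all large $t$.

Strong means of Fourier series were introduced by Hardy and Littlewood. For integrable functions, Marcinkiewicz and Zygmund treated $\Phi(t)=t^p$ (see \cite{Zy}), and Oskolkov \cite{Os} reached $\log\Phi(t)=O(t/\log\log t)$. The final result in one variable is due to Rodin \cite{Ro}.

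\begin{oldtheorem}
If $f\in L^1(\T)$ and $\Phi$ is of order $1$, then
\begin{equation}\label{one}
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\Phi(|S_nf-f|)=0\quad\text{a.e.}
\end{equation}
\end{oldtheorem}

Karagulyan \cite{Ka} showed that no faster growth is possible. Behind Theorem A is an estimate of mean oscillation. For a function $u$ on $(0,\infty)$ with averages $u_I$ over intervals $I$, let
\[
\bmo[u]=\sup_I\frac1{|I|}\int_I|u-u_I|+\sup_{R>0}|u_{(0,R)}|.
\]
A sequence is identified with the step function equal to its $n$th term on $[n,n+1)$. Goginava, Gogoladze and Karagulyan \cite{GGK} carried Rodin's results over to quadratic sums.

\begin{oldtheorem}
If $f\in L\log L(\T^2)$, then
\[
|\{x:\bmo[S_nf(x)]>\lambda\}|\le c\|f\|_{(1)}/\lambda,
\]
and \eqref{one} holds for every $\Phi$ of order $1$.
\end{oldtheorem}

For rectangular sums, power means were studied by Gogoladze \cite{Gog}, and a tensor form of the BMO property by Rodin \cite{Ro2}. The strongest summability theorem we know is that of Goginava and Karagulyan \cite{GK}.

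\begin{oldtheorem}
If $f\in L\log L(\T^2)$ and $\log\Phi(t)=O(\sqrt{t/\log\log t})$, then
\begin{equation}\label{rect}
\lim_{M,N\to\infty}\frac1{MN}\sum_{m=0}^{M-1}\sum_{n=0}^{N-1}\Phi(|S_{mn}f-f|)=0\quad\text{a.e.}
\end{equation}
\end{oldtheorem}

It is conjectured in \cite{GK} that the exact condition for \eqref{rect} is $\log\Phi(t)=O(\sqrt t)$.

Our first result extends the estimate of Theorem B to all dimensions and all polytopes, rational or not.

\begin{theorem}\label{T1}
Let $P\subset\R^d$ be a convex polytope with $0$ in its interior. If $f\in L\log^{d-1}L(\T^d)$, then
\[
|\{x:\bmo[\rho\mapsto S_{\rho P}f(x)]>\lambda\}|\le \frac{c_P}{\lambda}\|f\|_{(d-1)},\qquad\lambda>0.
\]
\end{theorem}

By an \emph{$r$-parameter family} we mean a family of bounded sets
\[
P(\rho)=\{k\in\R^d:\ \theta_i\cdot k\le a_i\cdot\rho,\ 1\le i\le i_0\},\qquad\rho\in(0,\infty)^r,
\]
where $\theta_i\in\R^d$ and $a_i\in[0,\infty)^r\setminus\{0\}$ are fixed. The dilates $\rho P$ form such a family with $r=1$, and the rectangles $\prod[-\rho_j,\rho_j]$ form one with $r=d$. For $R\in(0,\infty)^r$ let $\mathbb E_R$ be the average over $\rho\in\prod(0,R_j)$, and set
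\[
\M_sf(x)=\sup_{p\ge1}\,\sup_R\,p^{-s}\big(\mathbb E_R|S_{P(\rho)}f(x)|^p\big)^{1/p}.
\]
For cubes or rectangles and integer $R_j$, $\mathbb E_R$ is the arithmetic mean in \eqref{one} or \eqref{rect}.

\begin{theorem}\label{T2}
Let $P(\rho)$ be an $r$-parameter family and $s=\min(r,d)$. If $f\in L\log^{d-1}L(\T^d)$, then $|\{\M_sf>\lambda\}|\le c\|f\|_{(d-1)}/\lambda$, where $c$ depends only on the family. Moreover, for every $\Phi$ of order $1/s$,
\begin{equation}\label{gen}
\lim_{\min R_j\to\infty}\mathbb E_R\,\Phi(|S_{P(\rho)}f-f|)=0\quad\text{a.e.}
\end{equation}
\end{theorem}

Thus cubic and triangular sums are exponentially summable in every dimension. The case $r=d=2$ gives \eqref{rect} under the condition conjectured in \cite{GK}. That condition, however, is not the exact one.

\begin{theorem}\label{T3}
Relation \eqref{rect} holds in each of the following cases:
\begin{enumerate}
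\item[(a)] $f\in L\log L(\T^2)$ and $\Phi$ is of order $\alpha<2/3$;
\item[(b)] $f\in L\log^2L(\T^2)$ and $\Phi$ is of order $1$.
\end{enumerate}
\end{theorem}

The last theorem sets limits to these results.

\begin{theorem}\label{T4}
{\rm(a)} Let $d\ge2$, and let $\varphi_0\ge0$ be nondecreasing with $\varphi_0(u)=o(u\log^{d-1}u)$. There is $f\in L^1(\T^d)$ with $\int\varphi_0(|f|)<\infty$ such that $\frac1N\sum_{n<N}|S_nf|$ is unbounded a.e.

{\rm(b)} If $\Phi$ is nondecreasing and $\limsup_{t\to\infty}t^{-1}\log\Phi(t)=\infty$, there is $f\in C(\T^2)$ for which the means in \eqref{rect} with $M=N$ are unbounded on a set of positive measure.

{\rm(c)} If $\beta\ge1$, $\gamma\ge0$ and $\beta+\gamma<3/2$, there is $f\in L\log^\beta L(\T^2)$ with $\limsup_{n\to\infty}|S_nf|/\log^\gamma n=\infty$ a.e.
\end{theorem}

By (a), the class in Theorems \ref{T1} and \ref{T2} is optimal for cubes; for convergence in measure the corresponding fact is due to Konyagin \cite{Ko1} and Getsadze. By (b), the growth in Theorem \ref{T3}(b) is optimal. If \eqref{one} holds with $\Phi(t)=\exp(t^\alpha)-1$, then $S_nf=O(\log^{1/\alpha}n)$, so by (c) Theorem B fails for every order $\alpha>2$. With $\gamma=0$, part (c) gives divergence of quadratic sums in $L\log^\beta L$ for all $\beta<3/2$. The best earlier result we know is divergence in the classes $o(L\log L\log\log L)$ \cite{Ko2}.

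We do not determine the critical order for $L\log L(\T^2)$. It lies in $[1,2]$ for quadratic sums and in $[2/3,1]$ for rectangular sums. Our proof would give order $1$ for rectangular sums if the Carleson operator mapped $L\log L$ into $L^1$. The preprint \cite{OA} claims the weak-type bound, which does not suffice here and is not used.

The reduction of polyhedral sums to half-space projections goes back to Fefferman \cite{F1} and Sj\"olin \cite{Sj}. Karagulyan and Mkoyan \cite{KM} reduced cubic sums to one variable in order to prove an exponential estimate in $x$, and the cubic case of Theorem \ref{T1} is close to their work. The main new steps below are a vector-valued form of Rodin's estimate (Lemma \ref{L3}), an $L^1$ bound for strong maximal means (Lemma \ref{L8}), and the planar configuration used for Theorem \ref{T4}(c).

\section{Notations and lemmas}

We write $a\lesssim b$ if $a\le cb$, where $c$ depends at most on the dimension, the family and fixed exponents, but never on $p$. The indicator of a set or a condition is denoted by $\I$. We put $\|f\|_{(-1)}=\sup_\lambda\lambda|\{|f|>\lambda\}|$.

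We quote two theorems. The first, due to Hunt \cite{Hu}, concerns the Carleson operator $\C g=\sup_n|S_ng|$ on $\T$.

\begin{oldtheorem}\label{Hunt}
For $E\subset\T$, $1<q<\infty$ and $\lambda>0$,
\[
|\{\C\I_E>\lambda\}|\le\Big(\frac{cq^2}{q-1}\Big)^q\frac{|E|}{\lambda^q}.
\]
Also $\|\C g\|_1\lesssim1+\int|g|\log^2(e+|g|)$.
\end{oldtheorem}

The second is due to Stein \cite[Theorem 3]{St}.

\begin{oldtheorem}\label{Stein}
Let $\varphi$ be convex and increasing, with $\varphi(0)=0$ and $\varphi(\sqrt u)$ concave. Let $T_m$ be a sequence of convolutions with trigonometric polynomials on $\T^d$. Suppose that $\sup_m|T_mf|<\infty$ on a set of positive measure whenever $\int\varphi(|f|)<\infty$. Then, for some constant $B$ and all such $f$,
\[
|\{\sup_m|T_mf|>\lambda\}|\le\int\varphi(B|f|/\lambda),\qquad\lambda>0.
\]
\end{oldtheorem}

The conditions on $\varphi$ hold for $\varphi(u)=\int_0^u\psi$ if $\psi$ is positive, concave and increasing. In that case $u\psi(u)/2\le\varphi(u)\le u\psi(u)$.

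For a function $h$ on $\R$ consider the operator of Gabisonia \cite{Ga},
\[
Gh(x)=\sup_{\delta>0}\bigg(\sum_{j\in\Z}\Big(\frac1{(1+|j|)\delta}\int_{x+j\delta}^{x+(j+1)\delta}|h|\Big)^2\bigg)^{1/2}.
\]
Up to a constant it dominates the Hardy--Littlewood maximal function. On the circle the next lemma is Rodin's \cite{Ro}.

\begin{lemma}\label{L1}
$G$ is bounded on $L^\infty(\R)$ and is of weak type $(1,1)$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, let $I$ run over the Calder\'on--Zygmund intervals of $|h|$ at height $\lambda$. Fix $x\notin\bigcup3I$ and $\delta>0$, and call $I$ long if $|I|>\delta$. The part of $|h|$ outside the long intervals has integral at most $7\lambda\delta$ over each cell $[x+j\delta,x+(j+1)\delta]$. A cell meets at most two long intervals, and $(1+|j|)\delta\ge\dist(x,I)$ if the $j$th cell meets $I$. Hence
\[
Gh(x)\lesssim\lambda+\lambda\Big(\sum_I\frac{|I|^2}{\dist(x,I)^2}\Big)^{1/2}.
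\]
The integral of the last sum outside $\bigcup3I$ is $\lesssim\sum|I|\le\|h\|_1/\lambda$. It remains to apply Chebyshev's inequality.
\end{proof}

For $\theta\in\R^d$ and $\xi\in\R$, let $\Pi^\theta_\xi$ be the operator on $\T^d$ with multiplier $\I[\theta\cdot k\le\xi]$. Let $G_\theta f(x)$ be the value at $0$ of $G$ applied to $t\mapsto f(x+t\theta)$, and put $\widetilde G_\theta f=(G_\theta|f|^{1/2})^2$.

\begin{lemma}\label{L2}
For integers $j\ge0$ we have
\[
\|G_\theta f\|_{(j-1)}+\|\Pi_0^\theta f\|_{(j-1)}\lesssim\|f\|_{(j)}.
\]
For integers $j\ge-1$ we have $\|\widetilde G_\theta f\|_{(j)}\lesssim\|f\|_{(j)}$.
\end{lemma}

\begin{proof}
Apply Calder\'on's transference principle \cite{Ca} to the truncations $\delta,|j|\le L$ of $G$ and let $L\to\infty$. This shows that $G_\theta$ is of weak type $(1,1)$; it is also bounded on $L^\infty$. The operator $\Pi_0^\theta$ is a linear combination of the identity, the ergodic Hilbert transform of the flow $x+t\theta$, and the average over the closure of an orbit. So it is of weak type $(1,1)$ by Cotlar's theorem \cite{Co}. Both operators are bounded on $L^2$. If $T$ is either of them, splitting $f$ at height $\lambda$ gives
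\[
|\{|Tf|>\lambda\}|\lesssim\frac1\lambda\int_{|f|>\lambda}|f|+\frac1{\lambda^2}\int_{|f|\le\lambda}|f|^2 .
\]
For $j\ge1$, integrate against $\log^{j-1}(e+\lambda)\,d\lambda$ over $\lambda>1$ and use homogeneity. Similarly,
\[
|\{\widetilde G_\theta f>\lambda\}|\lesssim\lambda^{-1/2}\int_{|f|>c\lambda}|f|^{1/2}.
\]
The right side is $\lesssim\|f\|_{(-1)}/\lambda$, which settles $j=-1$. Integration against $\log^j(e+\lambda)\,d\lambda$ settles $j\ge0$.
\end{proof}

The scalar part of the next proof is Rodin's argument, and is related to Fefferman's criterion for BMO functions with nonnegative coefficients \cite{SS}. We pass to vector-valued functions by the majorant property of even exponents, which is due to Hardy and Littlewood \cite{HL}.

\begin{lemma}\label{L3}
Let $p$ be an even integer, and let $\|\cdot\|$ be the norm of $L^p(\Omega)$ for a probability space $\Omega$. Let $F(t)=\sum_\tau c_\tau e^{i\tau t}$ be a finite sum with $\tau\in\R$ and $c_\tau\in L^p(\Omega)$. Put $F_\xi(t)=\sum_{\tau\le\xi}c_\tau e^{i\tau t}$ and $D=G(\|F\|)(0)$. For every interval $I$ there is $c\in L^p(\Omega)$ such that
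\begin{equation}\label{osc}
\Big(\frac1{|I|}\int_I\|F_\xi(0)-c\|^pd\xi\Big)^{1/p}\lesssim pD.
\end{equation}
Moreover, for every $R>0$,
\begin{equation}\label{mean}
\Big(\frac1{2R}\int_{-R}^R\|F_\xi(0)\|^pd\xi\Big)^{1/p}\lesssim pD+\big(G(\|F_0\|^{1/2})(0)\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $F$ by an exponential, we may assume $I=[-R,R]$. For $\xi$ different from all the $\tau$,
\[
F_\xi(0)=\frac{F(0)}2-\frac1{2\pi i}\lim_{T\to\infty}\text{p.v.}\int_{-T}^TF(t)e^{-i\xi t}\frac{dt}t .
\]
Take $c=\frac12F(0)-\frac1{2\pi i}\,\text{p.v.}\int_{|t|<1/R}F(t)\frac{dt}t$. For $\xi\in I$, the range $|t|<1/R$ contributes at most $R\int_{|t|<1/R}\|F\|\lesssim D$ to $\|F_\xi(0)-c\|$. By Fatou's lemma it remains to estimate, uniformly in $T$, the function
\[
\Psi(\xi)=\int_{1/R<|t|<T}F(t)e^{-i\xi t}\frac{dt}t .
\]
Define the positive measure $d\sigma=\|F(t)\|\,\I[1/R<|t|<T]\,dt/|t|$. The weight $w(\xi)=(1-|\xi|/2R)_+$ has $\widehat w\ge0$. With $p=2m$, the integral $\int w\|\Psi\|^p$ equals the integral of
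\[
\frac{\widehat w(t_1+\dots+t_m-t_{m+1}-\dots-t_p)}{t_1\cdots t_p}\int_\Omega\prod_{i\le m}F(t_i)\prod_{i>m}\overline{F(t_i)}
\]
over the region $1/R<|t_i|<T$. By H\"older's inequality the integral over $\Omega$ is at most $\prod\|F(t_i)\|$ in modulus. Therefore
\begin{equation}\label{maj}
\int w\|\Psi\|^p\le\int w|\widehat\sigma|^p .
\end{equation}

Let $J\subset[-2R,2R]$ be an interval and $\delta=1/|J|$. Write $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is the part on $|t|<\delta$. The oscillation of $\widehat\sigma_1$ on $J$ is at most $\delta^{-1}\int_{|t|<\delta}\|F\|\lesssim D$. Majorizing $\I_J$ by a Fej\'er kernel with spectrum in $[-\delta,\delta]$, we get
\[
\frac1{|J|}\int_J|\widehat\sigma_2|^2\lesssim\iint_{|t-t'|\le\delta}d\sigma_2(t)\,d\sigma_2(t')\lesssim\sum_j\sigma_2([j\delta,(j+1)\delta])^2\lesssim D^2 .
\]
For $J=[-2R,2R]$ we have $\sigma_1=0$. So both the mean and the BMO norm of $\widehat\sigma$ on $[-2R,2R]$ are $\lesssim D$. By the John--Nirenberg inequality, its $L^p$ average there is $\lesssim pD$. Together with \eqref{maj} this proves \eqref{osc}.

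Let $m_j$ be the mean of $F_\xi(0)$ over $[-2^jR,2^jR]$. By \eqref{osc}, $\|m_{j+1}-m_j\|\lesssim pD$, so the average of $\|F_\xi(0)-m_0\|$ over this interval is $\lesssim(j+1)pD$. Hence $m_0$ lies within $O(pD)$ of
\[
\frac1R\int_{-\infty}^0F_\xi(0)e^{\xi/R}d\xi=F_0(0)-F_0(-i/R).
\]
The function $F_0$ is bounded and holomorphic in the lower half-plane. Thus $\|F_0\|^{1/2}$ is subharmonic there and is majorized by its Poisson integral. It follows that $\|F_0(-iy)\|^{1/2}\lesssim G(\|F_0\|^{1/2})(0)$ for $y\ge0$, and this gives \eqref{mean}.
\end{proof}

Fix vectors $\theta_1,\theta_2,\ldots\in\R^d$. For a trigonometric polynomial $g$ put $\N_0g=|g|$ and
\[
\N_mg(x)=\sup_{p,R}\,p^{-m}\Big(\frac1{2^mR_1\cdots R_m}\int_{\prod[-R_i,R_i]}|\Pi^{\theta_1}_{\xi_1}\cdots\Pi^{\theta_m}_{\xi_m}g(x)|^pd\xi\Big)^{1/p},
\]
where $p$ runs over the even integers.

\begin{lemma}\label{L4}
If $j\ge m-1$, then $\|\N_mg\|_{(j-m)}\lesssim\|g\|_{(j)}$.
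\end{lemma}

\begin{proof}
Apply \eqref{mean} with $\Omega=\prod_{i<m}[-R_i,R_i]$ and
\[
F(t)=\Pi^{\theta_1}_{\xi_1}\cdots\Pi^{\theta_{m-1}}_{\xi_{m-1}}g(x+t\theta_m).
\]
Since the projections commute, we obtain
\[
\N_mg\lesssim G_{\theta_m}(\N_{m-1}g)+\widetilde G_{\theta_m}(\N_{m-1}\Pi_0^{\theta_m}g).
\]
Now use Lemma \ref{L2} and induction on $m$.
\end{proof}

The first step in the next proof uses a relation of Varchenko and Gelfand \cite{VG}. The second is Fourier--Motzkin elimination.

\begin{lemma}\label{L5}
For an $r$-parameter family there is a finite list of functions of the form
\begin{equation}\label{prod}
\prod_{i=1}^{m'}\I[\eta_i\cdot k\le0]\prod_{j\in J}\I[\theta_j'\cdot k\le\xi_j],\qquad\xi_j=\rho_j+\sum_{i>j}c_{ji}\rho_i,
\end{equation}
where $J\subset\{1,\dots,r\}$ and $m'+\#J\le d$, with the following property. For almost every $\rho$, the function $\I_{P(\rho)}$ coincides on $\Z^d$ with a linear combination of them, with uniformly bounded coefficients. If $r=1$, the coefficients do not depend on $\rho$.
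\end{lemma}

\begin{proof}
If a linear form in $(k,\rho)$ involves $\rho$, then for almost every $\rho$ it vanishes at no $k\in\Z^d$. We use this without comment.

Put $u_i=a_i\cdot\rho-\theta_i\cdot k$ and $h_i=\I[u_i\ge0]$, so that $\I_{P(\rho)}=\prod h_i$. Among any $d+1$ of the vectors $\theta_i$ there is a nontrivial relation $\sum c_i\theta_i=0$. Then $\sum c_iu_i$ does not depend on $k$. Changing all the signs if necessary, we may assume that it is nonpositive; for $r=1$ this choice is independent of $\rho$. It follows that
\[
\prod_{c_i>0}h_i\prod_{c_i<0}(1-h_i)=0\quad\text{on }\Z^d.
\]
Expanding, we can express any product of more than $d$ of the $h_i$ through shorter products. Repeating this leaves only products with at most $d$ factors.

Say that the indicator of a linear inequality in $(k,\rho)$ has type $j$ if $\rho_j$ is the first parameter occurring in it. Such a factor equals $\I[u\le\rho_j]$ or $1-\I[u\le\rho_j]$, with $u$ linear in $k,\rho_{j+1},\dots,\rho_r$. For two factors of type $j$ we have
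\[
\I[u\le\rho_j]\,\I[v\le\rho_j]=\I[u\le\rho_j]\,\I[v\le u]+\I[v\le\rho_j]\,(1-\I[v\le u]).
\]
The factor $\I[v\le u]$ has a higher type or is free of $\rho$, and no product has become longer. Applying this for $j=1,\dots,r$ in turn, we are left with at most one factor of each type. This is the form \eqref{prod}.
\end{proof}

\begin{lemma}\label{L6}
Let $s>0$ and $j\ge0$, and suppose that $\|\M_sf\|_{(-1)}\lesssim\|f\|_{(j)}$ for trigonometric polynomials. Then this inequality holds on $L\log^jL$, and \eqref{gen} holds for all $f$ in this class and all $\Phi$ of order $1/s$.
\end{lemma}

\begin{proof}
Polynomials are dense in $L\log^jL$, and each mean involves finitely many Fourier coefficients. So the inequality extends by Fatou's lemma. Put
\[
\delta_R(f)=\sup_{p\ge1}p^{-s}\big(\mathbb E_R|S_{P(\rho)}f-f|^p\big)^{1/p}.
\]
If $g$ is a polynomial, then $S_{P(\rho)}g-g$ is bounded and vanishes when $\min\rho_i$ is large. Hence $\delta_R(g)\to0$, and
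\[
\limsup\delta_R(f)\le\M_s(f-g)+|f-g|.
\]
By density, $\delta_R(f)\to0$ a.e.

Let $\Phi(t)\le\exp(At^{1/s})$ for large $t$, and put $B=e(A+1)^s$. For $t\ge1$ and $p=\lceil At^{1/s}\rceil$ we have $(Bt/p^s)^p\ge\exp(At^{1/s})$. So for each $\varepsilon>0$ there is $C_\varepsilon$ with
\[
\Phi(t)\le\varepsilon+C_\varepsilon\sum_{p=1}^\infty(Bt/p^s)^p,\qquad t\ge0.
\]
The mean in \eqref{gen} is therefore at most $\varepsilon+C_\varepsilon\sum_p(B\delta_R(f))^p$, which tends to $\varepsilon$ a.e.
\end{proof}

The last two lemmas concern functions on $\T$. As usual, $p'=p/(p-1)$.

\begin{lemma}\label{L7}
Let the functions $\beta_I$ have mean zero and be supported on disjoint arcs $I$. Then for $p\ge2$ and $N\ge1$,
\[
\Big(\frac1N\sum_{|k|\le N}\Big|\sum_I\widehat{\beta_I}(k)\Big|^p\Big)^{1/p}\lesssim\Big(\sum_I\|\beta_I\|_1^{p'}\Big)^{1/p'}.
\]
\end{lemma}

\begin{proof}
The case $p=\infty$ is trivial. By the Riesz--Thorin theorem, applied to the map $(c_I)\mapsto\sum c_I\widehat{\beta_I}/\|\beta_I\|_1$, it suffices to take $p=2$. Let $V(t)=N(1-N|t|)_+$, so that $\widehat V(k)\gtrsim1$ for $|k|\le N$. Put $\varepsilon_I=\min(1,N|I|)$. Then
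\[
\|V*\beta_I\|_\infty\lesssim N\varepsilon_I\|\beta_I\|_1,\qquad\|V*\beta_I\|_1\lesssim\|\beta_I\|_1.
\]
At each point, the sum of $\varepsilon_I$ over those $I$ for which $V*\beta_I\ne0$ is $\lesssim1$. By the Cauchy--Schwarz inequality,
\[
\Big\|\sum_IV*\beta_I\Big\|_2^2\lesssim\sum_I\varepsilon_I^{-1}\|V*\beta_I\|_2^2\lesssim N\sum_I\|\beta_I\|_1^2 .
\]
Parseval's identity completes the proof.
\end{proof}

Put $T_pg=\sup_N(\frac1N\sum_{n<N}|S_ng|^p)^{1/p}$, so that $T_pg\le\C g$. Rodin's estimate gives the following inequality with $p$ in place of $\sqrt p$.

\begin{lemma}\label{L8}
For $p\ge4$ and bounded $g$,
\[
\|T_pg\|_1\lesssim\sqrt p\,\Big(1+\int_\T|g|\log(e+|g|)\Big).
\]
\end{lemma}

\begin{proof}
Let $1<q\le2$. Use Theorem \ref{Hunt} with exponent $(1+q)/2$ for $\lambda\le1$ and with exponent $3$ for $\lambda>1$. This gives $\|\C\I_E\|_q^q\lesssim(q-1)^{-2}|E|$. Write a function $u\ge0$ as $\int_0^{\|u\|_\infty}\I[u>t]\,dt$ and apply the inequalities of Minkowski and H\"older. We obtain, for every bounded $u$,
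\begin{equation}\label{hunt}
\|\C u\|_q^q\lesssim(q-1)^{-2}\|u\|_\infty^{q-1}\|u\|_1 .
\end{equation}

We claim that
\begin{equation}\label{claim}
\|T_pg\|_1\lesssim h\sqrt p\qquad\text{if }\|g\|_1=1,\ \|g\|_\infty\le2^h,\ h\ge1 .
\end{equation}
Let $n=\lceil h/\sqrt p\rceil$, $a=h/n$ and $\lambda_j=2^{aj}$, so that $1\le a\le\sqrt p$. Fix $0\le j\le n-2$. Take the Calder\'on--Zygmund decomposition $g=u+b$, $b=\sum b_I$, at height $\Lambda=\lambda_{j+1}$. Thus $|u|\le2\Lambda$, $\|u\|_1\le1$, $\int b_I=0$, $\|b_I\|_1\lesssim\Lambda|I|$ and $\sum|I|\le1/\Lambda$. By \eqref{hunt} with $q=1+1/a$,
\begin{equation}\label{good}
\int_{\lambda_j}^\infty|\{T_pu>\lambda\}|\,d\lambda\le\lambda_j^{1-q}\|\C u\|_q^q\lesssim a^2 .
\end{equation}

Let $x\notin E=\bigcup3I$ and $d_I=\dist(x,I)$. The Dirichlet kernel equals $\frac1{2i}\sum_\pm\pm e^{\pm ikt}(\cot\frac t2\pm i)$. The functions $y\mapsto b_I(y)(\cot\frac{x-y}2\pm i)$ have norm $\lesssim\Lambda|I|/d_I$ in $L^1$. Since $\int b_I=0$, their integrals are $O(\Lambda|I|^2/d_I^2)$. Subtracting their averages over $I$ and applying Lemma \ref{L7}, we get $T_pb(x)\lesssim\Gamma(x)+\Delta(x)$, where
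\[
\Gamma=\Lambda\Big(\sum_I(|I|/d_I)^{p'}\Big)^{1/p'},\qquad\Delta=\Lambda\sum_I(|I|/d_I)^2 .
\]
Integration term by term gives $\int_{\T\setminus E}\Gamma^{p'}\lesssim p\Lambda^{p'-1}$ and $\int_{\T\setminus E}\Delta\lesssim1$. As $\Lambda|E|\le3$,
\begin{equation}\label{bad}
\int_{\lambda_j}^{\lambda_{j+1}}|\{T_pb>\lambda\}|\,d\lambda\lesssim1+p(\Lambda/\lambda_j)^{p'-1}=1+p\,2^{a/(p-1)}\lesssim p .
\end{equation}
For $j=n-1$, estimate \eqref{good} holds with $u=g$. Summing \eqref{good} and \eqref{bad} over $j$, we find
\[
\|T_pg\|_1\lesssim1+na^2+(n-1)p\lesssim h\sqrt p,
\]
which is \eqref{claim}.

For general $g$ and $k\ge1$, let $g_k=g\,\I[2^{k-1}<|g|\le2^k]$, and let $\mu_k$ be the measure of $\{g_k\ne0\}$. By \eqref{claim} and homogeneity,
\[
\|T_pg_k\|_1\lesssim\sqrt p\,2^k\mu_k\log(4/\mu_k)\lesssim\sqrt p\,k(2^k\mu_k+2^{-k}).
\]
Sum over $k$, and use Theorem \ref{Hunt} for $g\,\I[|g|\le1]$.
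\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{L6} it is enough to prove the maximal inequality for a polynomial $f$. We may restrict $p$ to even integers. Since the parameters can be ordered in finitely many ways, we may also assume $R_1\ge\dots\ge R_r$.

Consider one multiplier \eqref{prod}. Let $m=\#J$, so that $m\le s$, and put $g=\Pi_0^{\eta_1}\cdots\Pi_0^{\eta_{m'}}f$. By Lemma \ref{L2},
\[
\|g\|_{(d-1-m')}\lesssim\|f\|_{(d-1)}.
\]
Fix the parameters $\rho_i$ with $i\notin J$. The change of variables $(\rho_j)_{j\in J}\mapsto(\xi_j)_{j\in J}$ is triangular and preserves measure. By the ordering of the $R_j$, we have $|\xi_j|\lesssim R_j$. Hence the contribution of this multiplier to $\M_sf$ is $\lesssim\N_mg$, where $\N_m$ is formed with the vectors $\theta_j'$, $j\in J$. Since $d-1-m'\ge m-1$, Lemma \ref{L4} gives $\|\N_mg\|_{(-1)}\lesssim\|f\|_{(d-1)}$. By Lemma \ref{L5}, $\M_sf$ is dominated by finitely many such terms.
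\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
As in Lemma \ref{L6}, we may assume that $f$ is a polynomial. The second term in the definition of $\bmo$ is at most $\M_1f$, so it is covered by Theorem \ref{T2}.

By Lemma \ref{L5}, for almost all $\rho$ the function $S_{\rho P}f$ is a fixed linear combination of terms independent of $\rho$ and of terms $\Pi_\rho^\theta g$. Here $g$ is obtained from $f$ by at most $d-1$ projections $\Pi_0^\eta$, so $\|g\|_1\lesssim\|f\|_{(d-1)}$. By \eqref{osc} with $p=2$ and $F(t)=g(x+t\theta)$, the mean oscillation of $\rho\mapsto\Pi^\theta_\rho g(x)$ on any interval is $\lesssim G_\theta g(x)$. Lemma \ref{L2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $P(\rho)=[-\rho_1,\rho_1]\times[-\rho_2,\rho_2]$. Let $f$ be a polynomial, and let $S_n$, $T_p$ and $\C$ act here in the first variable only. Apply \eqref{osc} with $I=[-R_2,R_2]$, $\Omega=(0,R_1)$ and $F(t)=S_{[\rho_1]}f(x,y+t)$. Then $\|F(t)\|\le2T_pf(x,y+t)$. For non-integer $\rho_2$ we have
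\[
S_{P(\rho)}f(x,y)=F_{\rho_2}(0)-F_{-\rho_2}(0),
\]
and the constant $c$ cancels in this difference. Hence, with $\theta=(0,1)$ and $p$ even,
\[
\big(\mathbb E_R|S_{P(\rho)}f|^p\big)^{1/p}\lesssim p\,G_\theta(T_pf).
\]

For $s>3/2$ this gives $\M_sf\lesssim G_\theta H$, where $H=\sum_{p=4,8,16,\dots}p^{1-s}T_pf$. By Lemma \ref{L8}, Fubini's theorem and homogeneity,
\[
\|H\|_1\lesssim\sum_{p=4,8,16,\dots}p^{3/2-s}\|f\|_{(1)}\lesssim\|f\|_{(1)}.
\]
We also have $\M_1f\lesssim G_\theta(\C f)$, and $\|\C f\|_1\lesssim\|f\|_{(2)}$ by Theorem \ref{Hunt}. Both assertions now follow from Lemmas \ref{L2} and \ref{L6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(a)]
There is a positive concave increasing function $\omega(v)=o(v)$ such that $\psi(u)=\omega(\log^{d-1}(e^d+u))$ majorizes $2\varphi_0(u)/u$ for $u\ge1$. Then $\psi$ is concave, and $\varphi(u)=\int_0^u\psi\ge\varphi_0(u)$ for $u\ge1$. If the assertion is false, Theorem \ref{Stein} applies to the countable family of operators $\frac1N\sum_{n<N}\pm S_n$.

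Let $f$ be the product of $d$ de la Vall\'ee Poussin kernels of order $N$. Then $\|f\|_1\lesssim1$, $\|f\|_\infty\lesssim N^d$, and
\[
S_nf(x)=\prod_{j=1}^d\frac{\sin(n+\frac12)x_j}{\sin(x_j/2)},\qquad n<N.
\]
If $N^{-1/2}\le x_j\le\varepsilon$, then $|\sin(n+\frac12)x_j|<\varepsilon$ for only $O(\varepsilon N)$ values $n<N$. So for a small fixed $\varepsilon$ we have $\frac1N\sum_{n<N}|S_nf(x)|\gtrsim1/(x_1\cdots x_d)$ on $[N^{-1/2},\varepsilon]^d$. The right side exceeds $N^{1/4}$ on a subset of measure $\gtrsim N^{-1/4}\log^{d-1}N$. Theorem \ref{Stein} bounds this measure by $O(N^{-1/4}\psi(N^d))$, which is $o(N^{-1/4}\log^{d-1}N)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(b)]
Let $f_\lambda(x,y)=e^{i\lambda xy}$ on $[0,2\pi)^2$. Fefferman \cite{F2} proved that there are a square $Q$ and $c>0$ such that
\[
|S_{[\lambda y],[\lambda x]}f_\lambda(x,y)|\ge c\log\lambda
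\]
on $Q$ for all large $\lambda$. Let $g_\lambda$ be the de la Vall\'ee Poussin mean of $f_\lambda$ of order $[7\lambda]$ in each variable. It is a polynomial with the same property, and $|g_\lambda|\lesssim1$.

Put $f=\sum_{k\ge1}\varepsilon_kg_{\lambda_k}$, where $\lambda_0=1$, $\varepsilon_k=2^{-k}\lambda_{k-1}^{-2}$, and the increasing numbers $\lambda_k$ are chosen inductively. The function $f$ is continuous. For $m,n\le7\lambda_k$, the terms after the $k$th contribute $O(1)$ to $S_{mn}f$. The earlier terms contribute an amount bounded independently of $\lambda_k$. So if $\lambda_k$ is large, then at each point of $Q$ there are $m,n<[7\lambda_k]$ with
\[
|S_{mn}f-f|\ge t_k:=\tfrac c2\varepsilon_k\log\lambda_k .
\]
By the assumption on $\Phi$, there are arbitrarily large $\lambda_k$ with $\Phi(t_k)\ge k\lambda_k^2$. For such a choice the mean with $M=N=[7\lambda_k]$ is at least $k/49$ on $Q$.
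\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(c)]
Step 1 is a random version of a device of Gabdullin \cite{Gab}, whose one-dimensional theorem is the trigonometric analogue of Bochkarev's theorem for the Walsh system \cite{Bo}. In the plane we arrange for one set of phases to serve $n$ families of rectangles of different shapes.

Let $A$ be a large fixed integer, let $n$ be large, and put $N=2^n$ and $e(t)=e^{2\pi it}$.

\emph{Step 1: comparing integers.} For $0\le a<N$, let $a^1,\dots,a^n$ be the binary digits of $a$, the leading one first. Give each binary word of length less than $n$ an independent random label, uniform in $\{1,\dots,An\}$. Let $H_l(a)$ be the label of $a^1\dots a^{l-1}$, and put
\[
U(a)=\{(l,H_l(a)):a^l=1\},\qquad V(a)=\{(l,H_l(a)):a^l=0\}.
\]
Call $(a,a')$ \emph{regular} if $\#(U(a)\cap V(a'))=\I[a>a']$. This can fail only if, for some $l$, the words of length $l-1$ of $a$ and $a'$ differ but have the same label. That has probability at most $1/A$. Hence the labels can be fixed so that at least half of all $a'$ are \emph{good}, in the sense that
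\begin{equation}\label{reg}
\sum_{a:\ (a,a')\text{ not regular}}\frac1{1+|a-a'|}\le\frac2A\sum_{a=0}^{N-1}\frac1{1+|a-a'|}.
\end{equation}
The last sum is comparable to $n$.

\emph{Step 2: the configuration.} Let $L=16N^2$, $Q=L^{n+2}$ and $\eta=2\pi/Q$. Let $Z$ be the set of the $N^{2n}$ sequences $z=((a_j,b_j))_{j=1}^n$ with $0\le a_j,b_j<N$, and put
\[
x_z=\eta\sum_{j=1}^nL^j(4Na_j+b_j),\qquad y_z=\eta\sum_{j=1}^nL^{n+1-j}(4Nb_j+a_j).
\]
For $1\le j\le n$ and $z'\in Z$ with $a_j'$ and $b_j'$ good, define the cell
\[
\Delta(j,z')=(x_{z'},y_{z'})+\big(\eta NL^j[\tfrac32,\tfrac52]\big)\times\big(\eta NL^{n+1-j}[\tfrac32,\tfrac52]\big).
\]
Its area is $\sigma=\eta^2N^2L^{n+1}$.

If $i$ is the last place where $z$ and $z'$ differ, then $|x_z-x_{z'}|\ge\eta L^i/2$. If $i$ is the first such place, then $|y_z-y_{z'}|\ge\eta L^{n+1-i}/2$. If they differ only in place $j$, then $|x_z-x_{z'}|\ge3\eta NL^j$ or $|y_z-y_{z'}|\ge3\eta NL^{n+1-j}$. So cells with the same $j$ are disjoint.

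Let $(x,y)\in\Delta(j,z')$, and let $z$ differ from $z'$ at most in place $j$. Then
\begin{equation}\label{geo}
\begin{aligned}
x_z-x&=\eta NL^j\big(4(a_j-a_j')-u_1\big),\\
y_z-y&=\eta NL^{n+1-j}\big(4(b_j-b_j')-u_2\big),
\end{aligned}
\qquad\tfrac12<u_1,u_2<\tfrac72 .
\end{equation}
Changing the places $i<j$ moves $x_z$ by less than $\eta L^j/2$. Hence the distance from $x$ to the set $\{x_z:z\in Z\}$ lies between $\frac14\eta NL^j$ and $\frac52\eta NL^j$. The same holds for $y$, with $n+1-j$ in place of $j$. In particular, cells with different $j$ are disjoint too. So the union $E$ of all cells satisfies
\begin{equation}\label{size}
|E|\gtrsim nv,\qquad v:=N^{2n}\sigma\le(2\pi/L)^2 .
\end{equation}
On $E$, all the numbers $|x-x_z|$ and $|y-y_z|$ lie between $\eta$ and $2\pi/L$.

\emph{Step 3: the polynomial.} For $u\in\{1,\dots,n\}\times\{1,\dots,An\}$ choose primes $q_u,q_u'\in(A,n^3)$. Choose also primes $\ell_1,\dots,\ell_n\in(N^2,2N^2)$. All these primes are to be distinct. Let $q$ be their product and put $K=Q^3q$, so that $\log K\lesssim n^2\log n$. Define
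\[
\tau(a,b)=\sum_{u\in U(a)}\frac1{q_u}+\sum_{u\in U(b)}\frac1{q_u'},
\]
and let $\vartheta_z$ be the fractional part of $\sum_j\big(\tau(a_j,b_j)+(Na_j+b_j)/\ell_j\big)$. Put
\[
W(t)=(1+e^{iKt})\sum_{|m|<K}\Big(1-\frac{|m|}K\Big)e^{imt}
\]
and
\[
f(x,y)=N^{-2n}e^{iK(x+y)}\sum_{z\in Z}W(x-x_z+2\pi Q^{-3}\vartheta_z)\,W(y-y_z).
\]
Then $\|f\|_1\le4$, $\|f\|_\infty\le4K^2$, and the spectrum of $f$ lies in $[0,3K]^2$.

The coefficients of $W$ equal $1$ on $[0,K]$. For $0\le k\le K$ and $0<|t|\le1$, summation by parts gives
\[
\sum_{m\le k}\widehat W(m)e^{imt}=\frac{e^{ikt}}{1-e^{-it}}+O\Big(\frac1{Kt^2}\Big).
\]
Take $k=Q^3\kappa$ with $0\le\kappa<q$. Then $kx_z,ky_z\in2\pi\Z$, and on $E$ we obtain
\begin{equation}\label{sum}
|S_{K+k}f(x,y)|=N^{-2n}\Big|\sum_{z\in Z}\frac{e(\kappa\vartheta_z)}{(1-e^{i(x_z-x)})(1-e^{i(y_z-y)})}\Big|+O(1).
\end{equation}

\emph{Step 4: the choice of $\kappa$.} Let $(x,y)\in\Delta(j,z')$. By the Chinese remainder theorem we can prescribe the residues of $\kappa$ independently. Take $\kappa\equiv(q_u-1)/2\pmod{q_u}$ for $u\in V(a_j')$, and $\kappa\equiv0\pmod{q_u}$ for the other $u$. Do the same for $q_u'$ with $V(b_j')$. Take $\kappa\equiv0\pmod{\ell_j}$, and leave the residues modulo $\ell_i$, $i\ne j$, free. The numbers $e(\kappa\tau(a,b))$ do not depend on the free residues.

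Multiply the sum in \eqref{sum} by $\prod_{i\ne j}e(-\kappa(Na_i'+b_i')/\ell_i)$ and average over the free residues. Only those $z$ survive that agree with $z'$ outside place $j$. So for some $\kappa$ the modulus of the sum is at least
\begin{equation}\label{block}
\Big|\sum_{a_j,b_j}\frac{e(\kappa\tau(a_j,b_j))\,(1+O(1/L))}{(x_z-x)(y_z-y)}\Big|.
\end{equation}
By \eqref{geo}, the denominator has sign $(-1)^{\I[a_j>a_j']+\I[b_j>b_j']}$. Its modulus is comparable to $\sigma(1+|a_j-a_j'|)(1+|b_j-b_j'|)$, with absolute constants. If both pairs $(a_j,a_j')$ and $(b_j,b_j')$ are regular, then $e(\kappa\tau(a_j,b_j))$ is within $2\pi/A$ of that sign. By \eqref{reg}, the other terms carry a fraction $O(1/A)$ of the total modulus. Hence, for large $A$, \eqref{block} is $\gtrsim n^2/\sigma$. For large $n$ we conclude that
\[
\max_{m\le2K}|S_mf|\gtrsim n^2/v\quad\text{on }E.
\]

If the theorem is false, then Theorem \ref{Stein} applies to $T_m=S_m/\log^\gamma(m+2)$ and $\psi(u)=\log^\beta(e^2+u)$. Take $\lambda=cn^2/(v\log^\gamma K)$ with $c$ small; then $\lambda\ge1$ for large $n$. By \eqref{size},
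\[
nv\lesssim|E|\lesssim\lambda^{-1}\log^\beta K .
\]
Thus $n^3\lesssim(\log K)^{\beta+\gamma}\lesssim(n^2\log n)^{\beta+\gamma}$. This is impossible for large $n$, because $\beta+\gamma<3/2$.
\end{proof}

\end{document}
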